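\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\d{{\rm d}}

\title{Integral tests for fractional stochastic heat equations driven by
additive L\'evy white noise: a pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the integral tests of Shiozawa and Wang for the
spatial growth of the fractional stochastic heat equation with additive
L\'evy white noise, treating the whole space and the lattice together.
The solution is bounded pathwise by its value at the origin and a maximum of
independent compound Poisson variables, after which the Borel--Cantelli lemmas
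suffice. The argument also gives an exact test for general L\'evy measures,
with no regularity assumption on their tails.
\end{abstract}

\section{Introduction}
The random field theory of stochastic partial differential equations was
developed for Gaussian noise in \cite{Wa}. When the noise has jumps, the
solution of a heat equation looks quite different: every jump creates a peak,
which is high if the jump is large or recent (see \cite{CDH,CK22,CK23}).
We are concerned with the height of these peaks for
\begin{equation}\label{eq:she}
\partial_tX(t,x)=-(-\Delta)^{\alpha/2}X(t,x)+\dot\Lambda(t,x),
\qquad X(0,x)=0,\qquad t>0,\ x\in\R^d,
\end{equation}
where $d\ge1$ and $\alpha\in(0,2)$. To describe the noise, take $m\in\R$ and a
nonzero measure $\lambda$ on $(0,\infty)$ with
$\int(1\wedge z^2)\,\lambda(\d z)<\infty$. Let $\mu$ be a Poisson random
measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity
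$\nu=\d s\,\d y\,\lambda(\d z)$, and put
\[
\Lambda(\d s\,\d y)=m\,\d s\,\d y+\int_{(0,1]}z\,(\mu-\nu)(\d s\,\d y\,\d z)
+\int_{(1,\infty)}z\,\mu(\d s\,\d y\,\d z).
\]
With $p_s$ denoting the heat kernel of $-(-\Delta)^{\alpha/2}$, the mild
solution of \eqref{eq:she} is
\[
X(t,x)=\int_{(0,t]\times\R^d}p_{t-s}(x-y)\,\Lambda(\d s\,\d y).
\]

Fix $t>0$ once and for all. Let $D$ be either $\R^d$ or $\Z^d$, and set
\[
M(r)=\sup_{x\in D,\,|x|\le r}X(t,x),\qquad
\kappa=\begin{cases}\alpha/d,&D=\R^d,\\ 1+\alpha/d,&D=\Z^d.\end{cases}
\]
On $\R^d$ the supremum refers to the continuous version of $X(t,\cdot)$, which
is constructed below. Shiozawa and Wang \cite{SW} determined the almost sure
growth of $M(r)$. Their main theorem concerns the L\'evy measure
\begin{equation}\label{eq:pareto}
\lambda(\d z)=\beta z^{-\beta-1}{\bf 1}_{\{z>1\}}\,\d z,
\qquad \beta>\frac{d}{d+\alpha},
\end{equation}
and our aim is to give an elementary proof of it, in the following form.

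\begin{thm}\label{thm:main}
Assume \eqref{eq:pareto}. For a nondecreasing function
$f:(0,\infty)\to(0,\infty)$, put
\[
I(f)=\begin{cases}
\displaystyle\int_1^\infty r^{d-1}f(r)^{-(\beta\wedge\kappa)}\,\d r,
&\beta\ne\kappa,\\[3mm]
\displaystyle\int_1^\infty r^{d-1}f(r)^{-\kappa}\log(e+f(r))\,\d r,
&\beta=\kappa.
\end{cases}
\]
\begin{itemize}
\item[{\rm (i)}] If $I(f)<\infty$, then $\lim_{r\to\infty}M(r)/f(r)=0$
almost surely.
\item[{\rm (ii)}] If $I(f)=\infty$, then
$\limsup_{r\to\infty}M(r)/f(r)=\infty$ almost surely.
\end{itemize}
\end{thm}

This contains all of \cite[Theorem 1.1]{SW}. Part (1)(i) there is the case
$D=\R^d$, $\beta>\kappa$; part (1)(ii) is the case $D=\Z^d$,
$\alpha/d<\beta\ne\kappa$; and part (2) is the case $\beta<\alpha/d$ for both
choices of $D$. The other parameter values appear in
\cite[Subsection 5.3]{SW}. The corresponding results for $\alpha=2$ are due to
Chong and Kevei \cite{CK22,CK23}.

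\begin{exam}\rm
Let $\beta\ne\kappa$, $\gamma=\beta\wedge\kappa$ and $q\ge0$. The upper limit
of $M(r)/(r^{d/\gamma}(\log r)^q)$ is $0$ for $q>1/\gamma$ and $\infty$ for
$q\le1/\gamma$. Thus, for $\beta>1+\alpha/d$, the polynomial order of growth is
$d^2/\alpha$ on $\R^d$ but only $d^2/(d+\alpha)$ on $\Z^d$.
\end{exam}

\begin{rem}\rm
The proof in \cite{SW}, like that in \cite{CK22}, first finds the exact tail
asymptotics of $X(t,0)$ and of the supremum of $X(t,\cdot)$ over a cube. This
requires a separate analysis of several L\'evy measures, the theory of regular
variation, and the theorems on subexponential laws of Pakes \cite{P07} and of
Rosi\'nski and Samorodnitsky \cite{RS93}. Our proof compares with it as follows.
\begin{itemize}
\item[{\rm (i)}] We never estimate the distribution of $X$. The new step is the
pathwise inequality of Proposition \ref{prop:path}, which under
\eqref{eq:pareto} reads
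\[
M(r)-mt\le C\Big(\max_{k\in\Z^d,\,|k|\le3r}S_k+X(t,0)-mt\Big).
\]
Here the $S_k$ are i.i.d.\ compound Poisson variables and $C$ does not depend
on $r$. All the long-range dependence caused by the polynomial decay of $p_s$
is absorbed by the single random variable $X(t,0)$.
\item[{\rm (ii)}] Beyond the basic properties of Poisson random measures and the
Borel--Cantelli lemmas, the proof of Theorem \ref{thm:main} uses only the
classical facts on $p_s$ recalled in \eqref{eq:kernel}. The choice of $D$
enters through one volume computation (Lemma \ref{lem:height}), and the value
of $\beta$ through one elementary integral.
\item[{\rm (iii)}] The general results \cite[Theorems 5.1 and 5.3]{SW} follow as
well, under weaker hypotheses. On the lattice, their two one-sided tests are
replaced by one exact test (Theorem \ref{thm:general}).
\item[{\rm (iv)}] Several ingredients come from earlier work. The lower bound by
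a single atom is the argument of \cite{CK22,SW}. For $D=\R^d$, sums like $S_k$
and the splitting of atoms at height one occur in \cite[Section 3]{CK22} and
\cite[Subsection 6.2]{SW}. Remote atoms are compared with their contribution at
the origin in the proof of \cite[Proposition 4.1]{SW}, to obtain boundedness on
a fixed ball. The function $\Phi$ below appears, up to constants, in the proofs
of \cite[Lemmas 4.2 and 5.2]{SW}. Conditioning on one of two independent parts
of the field, as in Subsection \ref{sub:general}, is used in \cite{RNS} for limit
laws of maxima.
\end{itemize}
\end{rem}

Section \ref{sec:exist} writes the solution as a sum of peaks and shows that the
sum is finite. Section \ref{sec:sup} contains the pathwise inequality and a tail
bound for $S_k$. Theorem \ref{thm:main} is proved in Subsection \ref{sub:main}.
The rest of Section \ref{sec:limit} and the appendix concern general L\'evy
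measures, and are not needed for Theorem \ref{thm:main}.

We write $a\preceq b$ if $a\le Cb$, and $a\asymp b$ if $a\preceq b\preceq a$.
Unless stated otherwise, constants are nonrandom and depend only on $d$,
$\alpha$, $t$ and $\lambda$. The index $k$ always ranges over $\Z^d$.

\section{Existence of the mild solution}\label{sec:exist}
The kernel $p_s$ is a smooth radial probability density, nonincreasing in
$|x|$, and
\begin{equation}\label{eq:kernel}
p_s(x)=s^{-d/\alpha}p_1(s^{-1/\alpha}x)
\asymp\frac{s}{(s^{1/\alpha}+|x|)^{d+\alpha}},\qquad s>0,\ x\in\R^d;
\end{equation}
see \cite[Theorem 2.1]{BG60} and \cite{BJ07}.

Replacing $s$ by $t-s$, we regard $\mu$ as a Poisson random measure with
intensity $\nu$ on $(0,t)\times\R^d\times(0,\infty)$. The contribution of an
atom $(s,y,z)$ to the solution at $x$, and the \emph{height} of this atom, are
\[
\phi_x=\phi_x(s,y,z)=zp_s(x-y),\qquad h=h(s,y,z)=\max_{x\in D}\phi_x(s,y,z).
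\]
The height is unchanged when $y$ is shifted by an element of $D$. Let
$Q_k=k+[-1/2,1/2)^d$ and $A_k=(0,t)\times Q_k\times(0,\infty)$. On $A_k$ the
maximum is attained at a point of $D\cap Q_k$, namely at $y$ if $D=\R^d$ and at
$k$ if $D=\Z^d$. We call an atom \emph{large} if it lies in
$L=\{z>1\}\cup\{h>1\}$, and define
\[
Y(x)=\int_L\phi_x\,\d\mu,\qquad S_k=\int_{L\cap A_k}h\,\d\mu .
\]
Under \eqref{eq:pareto} all atoms are large, so that
\begin{equation}\label{eq:XY}
X(t,x)=mt+Y(x).
\end{equation}

From now on we assume only the following consequence of \eqref{eq:pareto}:
\begin{equation}\label{eq:standing}
\int_{(0,1]}z^\kappa\,\lambda(\d z)
+\int_{(1,\infty)}z^{d/(d+\alpha)}\,\lambda(\d z)<\infty.
\end{equation}
The function
\[
\Phi(u)=\int_{(0,\infty)}\big(1\wedge(z/u)^\kappa\big)\,\lambda(\d z),\qquad u>0,
\]
is then finite, positive and nonincreasing, and its definition shows that
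\begin{equation}\label{eq:doubling}
\Phi(u/K)\le K^\kappa\Phi(u),\qquad u>0,\ K\ge1.
\end{equation}

\begin{lem}\label{lem:height}
For all $u>0$, we have $\nu(A_0\cap\{h>u\})\asymp\Phi(u)$. In particular,
$0<\nu(L\cap A_0)<\infty$.
\end{lem}

\begin{proof}
Let $V(v)$ be the Lebesgue measure of $\{(s,y)\in(0,t)\times Q_0:h(s,y,1)>v\}$.
Since $\nu(A_0\cap\{h>u\})=\int V(u/z)\,\lambda(\d z)$, it is enough to show
$V(v)\asymp1\wedge v^{-\kappa}$. If $D=\R^d$, then
$V(v)=t\wedge(p_1(0)/v)^{\alpha/d}$. If $D=\Z^d$, then $h(s,y,1)=p_s(y)$ for
$y\in Q_0$. By \eqref{eq:kernel}, there are $c,C>0$ such that
\begin{equation}\label{eq:level}
\{|y|\le s^{1/\alpha}<cv^{-1/d}\}\subset\{p_s(y)>v\}
\subset\{s^{1/\alpha}+|y|<Cv^{-1/d}\}.
\end{equation}
The first and the last set both meet $(0,t)\times Q_0$ in measure
$\asymp1\wedge v^{-1-\alpha/d}$.
\end{proof}

\begin{lem}\label{lem:finite}
We have $\int_L(1\wedge\phi_0)\,\d\nu<\infty$, and $Y(0)<\infty$ almost surely.
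\end{lem}

\begin{proof}
For $(s,y,z)\in A_0$, put $\rho=\sqrt d\vee z^{1/(d+\alpha)}$. By
\eqref{eq:kernel},
\[
\sum_k1\wedge\big(zp_s(y+k)\big)
\preceq\rho^d+z\sum_{|k|>\rho}|k|^{-d-\alpha}\preceq\rho^d
\preceq1+z^{d/(d+\alpha)}.
\]
As $L$ is invariant under integer shifts of $y$, Lemma \ref{lem:height} and
\eqref{eq:standing} give
\[
\int_L(1\wedge\phi_0)\,\d\nu
\preceq\int_{L\cap A_0}\big(1+z^{d/(d+\alpha)}\big)\,\d\nu<\infty.
\]
Hence only finitely many large atoms have $\phi_0>1$, and the contribution of
the others to $Y(0)$ has finite mean.
\end{proof}

\section{Bounds for the spatial supremum}\label{sec:sup}
We first reduce the supremum of $Y$ to a maximum of independent variables.

\begin{prop}\label{prop:path}
Almost surely, $Y$ is continuous on $D$ and
\[
\sup_{x\in D,\,|x|\le r}Y(x)\preceq\max_{|k|\le3r}S_k+Y(0)
\qquad\text{for all }r\ge\sqrt d.
\]
\end{prop}

\begin{proof}
(1) We claim that, for every $x\in D$ and every $k$,
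\begin{equation}\label{eq:near}
\phi_x\preceq h\,(1+|x-k|)^{-d-\alpha}\quad\text{on }A_k.
\end{equation}
If $|x-k|\le\sqrt d$, this follows from $\phi_x\le h$. Otherwise
$|x-y|\ge|x-k|/2$, so \eqref{eq:kernel} gives
$\phi_x\preceq zs\,(1+|x-k|)^{-d-\alpha}$. Since $s<t$ and $|k-y|\le\sqrt d$, it
also gives $zs\preceq\phi_k$, and $\phi_k\le h$ because $k\in D$. This proves
\eqref{eq:near}.

(2) Let $x\in D$ with $|x|\le r$. On $A_k$ with $|k|>3r$ we have
$|y|\ge2r\ge2|x|$. Thus $|x-y|\ge|y|/2$, and $\phi_x\preceq\phi_0$ by
\eqref{eq:kernel}. Using \eqref{eq:near} for the other cubes, we obtain
\[
Y(x)\preceq\sum_{|k|\le3r}\frac{S_k}{(1+|x-k|)^{d+\alpha}}+Y(0)
\preceq\max_{|k|\le3r}S_k+Y(0).
\]
Finally, the cubes with $|k|\le3r$ contain finitely many large atoms, and the
remaining terms of $Y(x)$ are dominated by a multiple of those of $Y(0)$. So the
series $Y(x)$ converges uniformly on $|x|\le r$, and $Y$ is continuous.
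\end{proof}

The tail of $S_k$ is controlled by the usual estimate for a random sum.

\begin{lem}\label{lem:tail}
For all $u>0$ and all $k$, we have $P(S_k>u)\preceq\Phi(u)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:height}, $S_k$ has the law of $H_1+\dots+H_N$, where $N$ is a
Poisson variable with mean $\nu(L\cap A_0)$, and the $H_j$ are i.i.d.,
independent of $N$, with $P(H_1>u)\preceq\Phi(u)$. If a sum of $n$ terms exceeds
$u$, then one of them exceeds $u/n$. Therefore, by \eqref{eq:doubling},
\[
P(S_k>u)\preceq\sum_{n\ge1}P(N=n)\,n\,\Phi(u/n)\le E[N^{1+\kappa}]\,\Phi(u).
\qedhere
\]
\end{proof}

\section{Limiting behaviors}\label{sec:limit}
In this section $f:(0,\infty)\to(0,\infty)$ is nondecreasing, and
\[
J(f)=\int_1^\infty r^{d-1}\Phi(f(r))\,\d r.
\]
By \eqref{eq:doubling} and the monotonicity of $\Phi\circ f$, for any $a,c>0$,
\begin{equation}\label{eq:sum}
J(f)<\infty\iff\sum_{k\ne0}\Phi\big(af(c|k|)\big)<\infty.
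\end{equation}

\subsection{Growth order on the whole space and on the lattice}\label{sub:main}

\begin{thm}\label{thm:Y}
Assume \eqref{eq:standing}.
\begin{itemize}
\item[{\rm (i)}] If $J(f)<\infty$, then $f(r)\to\infty$, and
$\sup_{x\in D,\,|x|\le r}Y(x)=o(f(r))$ almost surely.
\item[{\rm (ii)}] If $J(f)=\infty$, then almost surely there are points
$x_n\in D$ with $|x_n|\to\infty$ and $Y(x_n)/f(|x_n|)\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(1) Let $J(f)<\infty$. Then $f(r)\to\infty$ because $\Phi>0$. Given
$\varepsilon>0$, Lemma \ref{lem:tail}, \eqref{eq:sum} and the first
Borel--Cantelli lemma show that, almost surely, $S_k\le\varepsilon f(|k|/3)$ for
all but finitely many $k$. As $\varepsilon$ is arbitrary,
\begin{equation}\label{eq:max}
\max_{|k|\le3r}S_k=o(f(r))\quad\text{almost surely.}
\end{equation}
Now (i) follows from Proposition \ref{prop:path} and Lemma \ref{lem:finite}.

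(2) Let $J(f)=\infty$, and fix an integer $K\ge1/f(1)$. For $k\ne0$, the numbers
of atoms in $A_k\cap\{h>Kf(2|k|)\}$ are independent Poisson variables. By Lemma
\ref{lem:height} and \eqref{eq:sum}, their means have infinite sum. By the second
Borel--Cantelli lemma, almost surely infinitely many of these sets contain an
atom. Such an atom is large, and it attains its height at some $x\in D\cap Q_k$.
If $|k|\ge\sqrt d$, then $|k|/2\le|x|\le2|k|$, and so
\[
Y(x)\ge h>Kf(2|k|)\ge Kf(|x|).
\]
Since $K$ can be taken arbitrarily large, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Under \eqref{eq:pareto}, $\Phi(u)=1$ for $u\le1$, and
\[
\Phi(u)=u^{-\beta}+\beta u^{-\kappa}\int_1^uz^{\kappa-\beta-1}\,\d z,\qquad u\ge1.
\]
For $u\ge1$ this is comparable to $u^{-(\beta\wedge\kappa)}$ if $\beta\ne\kappa$,
and to $u^{-\kappa}\log(e+u)$ if $\beta=\kappa$. As $f\ge f(1)>0$ on
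$[1,\infty)$, the integrals $I(f)$ and $J(f)$ converge or diverge together. It
remains to apply Theorem \ref{thm:Y} and \eqref{eq:XY}: the term $mt/f(r)$ is
bounded on $[1,\infty)$, and it tends to $0$ in case (i).
\end{proof}

\subsection{General L\'evy noise}\label{sub:general}
We now allow infinitely many small jumps.

\begin{thm}\label{thm:general}
Assume \eqref{eq:standing}. If $\alpha=d=1$, assume also that
$\int_{(0,1]}z^2|\log z|\,\lambda(\d z)<\infty$. Then $X(t,\cdot)$ is well
defined and has a version that is continuous on $D$. Almost surely,
\[
\lim_{r\to\infty}\frac{M(r)}{f(r)}=0\ \text{ if }J(f)<\infty,\qquad
\limsup_{r\to\infty}\frac{M(r)}{f(r)}=\infty\ \text{ if }J(f)=\infty.
\]
\end{thm}

The atoms outside $L$ are handled by the next statement, which is proved in the
appendix.

\begin{prop}\label{prop:small}
Under the hypotheses of Theorem $\ref{thm:general}$, $X(t,\cdot)$ is well defined
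and has a version of the form $b+Y+R$ on $D$. Here $b$ is a constant, and $R$ is a
continuous stationary field on $D$, independent of the large atoms, such that
\[
E[R(0)^2]<\infty,\qquad E\Big[\sup_{x\in D\cap Q_0}|R(x)|^\kappa\Big]<\infty.
\]
\end{prop}

\begin{proof}[Proof of Theorem $\ref{thm:general}$]
(1) Let $J(f)<\infty$ and $\xi_k=\sup_{D\cap Q_k}|R|$. By the Markov inequality
and \eqref{eq:doubling}, $P(\xi_k>u)\preceq u^{-\kappa}\preceq\Phi(u)$ for
$u\ge1$. The proof of \eqref{eq:max} used only such a tail bound, so
$\max_{|k|\le3r}\xi_k=o(f(r))$ almost surely. Together with Theorem
\ref{thm:Y}(i), this gives $M(r)=o(f(r))$.

(2) Let $J(f)=\infty$. Condition on the large atoms, and take $x_n$ as in Theorem
\ref{thm:Y}(ii). The conditioning does not change the law of $R$, so the Fatou
lemma gives $E[\liminf_nR(x_n)^2]\le E[R(0)^2]<\infty$. Hence, almost surely,
$R(x_n)$ is bounded along a subsequence. Along that subsequence,
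$M(|x_n|)/f(|x_n|)\ge X(t,x_n)/f(|x_n|)\to\infty$.
\end{proof}

\begin{rem}\rm
For $D=\R^d$, the test function of \cite[Theorem 5.1]{SW} is
$\overline\tau(u)=\int(t\wedge(z/u)^{\alpha/d})\,\lambda(\d z)\asymp\Phi(u)$, and
the hypotheses of that theorem imply ours. For $D=\Z^d$, \cite[Theorem 5.3]{SW}
gives a convergence test with $\overline\eta(u)=\nu(\{\phi_0>u\})$, and a
divergence test with a function
$\overline{\eta_0}(u)\le\nu(\{\phi_0>u,\,|y|\le1/2\})$. Since
$\overline{\eta_0}\preceq\Phi\preceq\overline\eta$ by Lemma \ref{lem:height}, both
follow from Theorem \ref{thm:general}.

Our hypotheses cannot be weakened. On $\Z^d$ they are the necessary and
sufficient conditions for the existence of $X$ found in \cite[Theorem 2.1]{SW}.
On $\R^d$ they add only $\int_{(0,1]}z^{\alpha/d}\,\lambda(\d z)<\infty$, without
which $X(t,\cdot)$ is locally unbounded \cite[Subsection 6.2]{SW}.
\end{rem}

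\subsection{An example}
Let $D=\Z^d$ and $\theta=d/(d+\alpha)$. Suppose that $\lambda((0,1])=0$ and
$\lambda((z,\infty))=z^{-\theta}(1+\log z)^{-2}$ for $z\ge1$. Then
\eqref{eq:standing} holds, and $\Phi(u)\asymp u^{-\theta}(\log u)^{-2}$ for
$u\ge2$. By Theorem \ref{thm:general}, almost surely,
\[
\limsup_{r\to\infty}\frac{M(r)}{r^{d+\alpha}(\log r)^q}=
\begin{cases}0,&q>-1/\theta,\\ \infty,&q\le-1/\theta.\end{cases}
\]
Here $u^{-\theta}/\log u\preceq\overline\eta(u)$ for $u\ge2$, so neither test of
\cite[Theorem 5.3]{SW} applies when $-1/\theta<q\le0$.

\section{Appendix}
We prove Proposition \ref{prop:small}. Recall that the compensated integral
$\int\psi\,\d(\mu-\nu)$ exists when $\int(|\psi|\wedge\psi^2)\,\d\nu<\infty$; see
\cite[Chapter 12]{Ka}. If $\psi$ is bounded and square integrable, its second
and fourth moments are $\int\psi^2\,\d\nu$ and
$\int\psi^4\,\d\nu+3(\int\psi^2\,\d\nu)^2$.

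\subsection{Decomposition of the solution}
Let $W(v)$ be the Lebesgue measure of $\{(s,y)\in(0,t)\times\R^d:p_s(y)>v\}$. The
Markov inequality and \eqref{eq:level} give
$W(v)\preceq v^{-1}\wedge v^{-1-\alpha/d}$. So, for $z\le1$,
\begin{align*}
\int_0^t\!\!\int_{\R^d}(\phi_0\wedge\phi_0^2)\,\d y\,\d s
&=2z^2\int_0^{1/z}vW(v)\,\d v+z\int_{1/z}^\infty W(v)\,\d v\\
&\preceq z^2+z^{1+\alpha/d}+z^2|\log z|\,{\bf 1}_{\{\alpha=d\}}.
\end{align*}
As $\kappa\le1+\alpha/d$, our hypotheses yield
$\int_{\{z\le1\}}(\phi_0\wedge\phi_0^2)\,\d\nu<\infty$. This and Lemma
\ref{lem:finite} show that $X(t,x)$ is well defined. Since
$\phi_0\le(1\wedge\phi_0)+(\phi_0\wedge\phi_0^2)$, they also show that
$b_0=\int_{L\cap\{z\le1\}}\phi_0\,\d\nu$ is finite. By shift invariance, $\phi_0$
may be replaced in $b_0$ by $\phi_x$ for any $x\in D$. Thus, for each $x\in D$,
almost surely,
\[
X(t,x)=mt-b_0+Y(x)+R(x),\qquad R(x)=\int_{L^c}\phi_x\,\d(\mu-\nu).
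\]
The field $R$ is stationary on $D$ and independent of the large atoms. On $L^c$
we have $z\le1$ and $\phi_0\le h\le1$, so
$E[R(0)^2]=\int_{L^c}\phi_0^2\,\d\nu<\infty$ and $E[R(0)^4]<\infty$. Because
$\kappa<4$, this completes the proof for $D=\Z^d$.

\subsection{Local supremum of the small atoms}
Let $D=\R^d$, so that $\kappa=\alpha/d$ and $h=zs^{-d/\alpha}p_1(0)$. By Lemma
\ref{lem:height} and \eqref{eq:doubling},
\begin{equation}\label{eq:moment}
\int_{L^c\cap A_0}h^j\,\d\nu\preceq j\int_0^1u^{j-1-\kappa}\,\d u<\infty,
\qquad j>\kappa.
\end{equation}
For a Borel set $B\subset L^c$ that is invariant under shifts of $y$, write
$R_B(x)=\int_B\phi_x\,\d(\mu-\nu)$.

(1) Suppose that $\int_{B\cap A_0}h\,\d\nu<\infty$. Summing \eqref{eq:near} over
$k$ gives $\int_B\sup_{|x|\le r}\phi_x\,\d\nu<\infty$ for every $r$. Hence
$R_B(x)=\int_B\phi_x\,\d\mu-\int_B\phi_x\,\d\nu$ is continuous, by dominated
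convergence, and $E[\sup_{Q_0}|R_B|]<\infty$. If $d\ge2$, then $\kappa<1$. By
\eqref{eq:moment} we may take $B=L^c$, and the proof is finished in this case.

(2) Let $d=1$, so that $\kappa<2$. We use the standard device of integrating a
moving average by parts. Take $B=L^c\cap\{\delta<z\le\delta'\}$ with
$0<\delta<\delta'\le1$. Step (1) applies to this set. For $0\le x\le1$,
\[
\phi_x-\phi_0=\frac{h}{p_1(0)}\int_\R p_1'(w)\,
{\bf 1}_{\{0<y+s^{1/\alpha}w\le x\}}\,\d w .
\]
Since $\int|p_1'(w)|\,\d w=2p_1(0)$ and $\int_{B\cap A_0}h\,\d\nu<\infty$, the
ordinary Fubini theorem gives, almost surely for all $x\in[0,1]$,
\[
R_B(x)-R_B(0)=\frac1{p_1(0)}\int_\R p_1'(w)Z_w(x)\,\d w,\qquad
Z_w(x)=\int_Bh\,{\bf 1}_{\{0<y+s^{1/\alpha}w\le x\}}\,\d(\mu-\nu).
\]
The map $(s,y,z)\mapsto(s,y+s^{1/\alpha}w,z)$ preserves $\nu$, $B$ and $h$. So, for
each $w$, $Z_w$ is a compensated compound Poisson process with
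$E[Z_w(1)^2]=\int_{B\cap A_0}h^2\,\d\nu$. The Minkowski inequality and Doob's
$L^2$ inequality now give
\[
\Big\|\sup_{0\le x\le1}|R_B(x)|\Big\|_{L^2(P)}
\le\Big(\int_B\phi_0^2\,\d\nu\Big)^{1/2}
+4\Big(\int_{B\cap A_0}h^2\,\d\nu\Big)^{1/2}.
\]
Both integrals remain finite when $B$ is replaced by $L^c$, the second by
\eqref{eq:moment}. Hence the right-hand side is finite, and it tends to $0$ as
$\delta'\to0$, uniformly in $\delta$. By stationarity, the continuous fields
$R_{L^c\cap\{z>\delta\}}$ therefore converge in $L^2(P;C([-n,n]))$ as
$\delta\to0$, for every $n$. The limit is a continuous version of $R$ with
$E[\sup_{Q_0}R^2]<\infty$. As $\kappa<2$, Proposition \ref{prop:small} follows.
\qed

\begin{thebibliography}{99}
\bibitem{BG60}
R.~M.~Blumenthal and R.~K.~Getoor: Some theorems on stable processes,
{\it Trans.\ Amer.\ Math.\ Soc.} \textbf{95} (1960), 263--273.

\bibitem{BJ07}
K.~Bogdan and T.~Jakubowski: Estimates of heat kernel of fractional Laplacian
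perturbed by gradient operators,
{\it Comm.\ Math.\ Phys.} \textbf{271} (2007), 179--198.

\bibitem{CDH}
C.~Chong, R.~C.~Dalang and T.~Humeau: Path properties of the solution to the
stochastic heat equation with L\'evy noise,
{\it Stoch.\ Partial Differ.\ Equ.\ Anal.\ Comput.} \textbf{7} (2019), 123--168.

\bibitem{CK22}
C.~Chong and P.~Kevei: Extremes of the stochastic heat equation with additive
L\'evy noise, {\it Electron.\ J. Probab.} \textbf{27} (2022), Paper No.\ 128.

\bibitem{CK23}
C.~Chong and P.~Kevei: A landscape of peaks: the intermittency islands of the
stochastic heat equation with L\'evy noise,
{\it Ann.\ Probab.} \textbf{51} (2023), 1449--1501.

\bibitem{Ka}
O.~Kallenberg: {\it Foundations of Modern Probability}, Second Edition,
Springer, New York, 2002.

\bibitem{P07}
A.~G.~Pakes: Convolution equivalence and infinite divisibility: corrections and
corollaries, {\it J. Appl.\ Probab.} \textbf{44} (2007), 295--305.

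\bibitem{RNS}
A.~R{\o}nn-Nielsen and M.~Stehr: Extremes of L\'evy-driven spatial random fields
with regularly varying L\'evy measure, arXiv:2201.00678.

\bibitem{RS93}
J.~Rosi\'nski and G.~Samorodnitsky: Distributions of subadditive functionals of
sample paths of infinitely divisible processes,
{\it Ann.\ Probab.} \textbf{21} (1993), 996--1014.

\bibitem{SW}
Y.~Shiozawa and J.~Wang: Spatial asymptotic behaviors of fractional stochastic
heat equations driven by additive L\'evy white noise, arXiv:2405.11291.
Numbered references are to the arXiv version.

\bibitem{Wa}
J.~B.~Walsh: An introduction to stochastic partial differential equations, in:
{\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint Flour XIV-1984},
Springer, Berlin, 1986, pp.\ 265--439.
\end{thebibliography}
\end{document}
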